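\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stat}[thm]{Statement}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Self Rational Maps of $K3$ Surfaces of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $K3$ surface of Picard rank one and genus $g$ has no dominant
self rational map of degree $d\ge 2$ when $g>467d^4$. This gives part of a
theorem stated by Xi Chen for very general $K3$ surfaces and all $g$ and $d$.
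We do not obtain the whole of that theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following statement, the main theorem of \cite{Ch}.

\begin{stat}\label{full}
If $X$ is a very general projective $K3$ surface of genus $g\ge 2$, then every
dominant rational map $X\dashrightarrow X$ is birational.
\end{stat}

Our aim was a short proof of Statement \ref{full}, and \emph{we fall short of
it}. We prove the statement for each fixed degree and all but finitely many
genera. This follows from a result on arbitrary projective $K3$ surfaces.

\begin{thm}\label{main}
Let $\phi: X'\dashrightarrow X$ be a dominant rational map of degree $d\ge 2$
between projective $K3$ surfaces. Then $X$ contains an irreducible rational
curve $B$ with $B^2<934\,d^4$.
\end{thm}

\begin{cor}\label{rankone}
Let $X$ be a $K3$ surface with $\Pic(X)=\BZ L$, where $L$ is ample and
$L^2=2g-2$. If $\phi:X\dashrightarrow X$ is dominant of degree $d\ge 2$ and
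$\phi^*L=lL$, then
\[
g\le 467\,d^4\qquad\text{and}\qquad l\le d^{14}.
\]
\end{cor}

Thus only finitely many pairs $(g,l)$ remain in each degree. The corollary
holds for every surface of Picard rank one, very general or not. For a fixed
$g$, however, it excludes only finitely many degrees, and none if $g$ is small.

The standard maps of degree greater than one are fiberwise multiplication on an
elliptic $K3$ surface and the maps of a Kummer surface induced by isogenies.
In these examples the curve $B$ lies in a singular fiber or is a $(-2)$-curve.
Dedieu \cite{D} showed that Statement \ref{full} follows from an irreducibility
conjecture for universal Severi varieties. He also found numerical constraints
in the very general case, such as $d=a^2$ and $l\equiv a \pmod{2g-2}$ for an
integer $a$. We know of no earlier upper bound for $g$ or $l$ in terms of $d$.

Two proofs of Statement \ref{full} have been proposed. Chen \cite{Ch}
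degenerates $X$ to a union of two rational surfaces. Karzhemanov and Konovalov
\cite{K-K} give a much shorter argument for all surfaces of Picard rank one.
The statement nevertheless appears as a question in the recent report \cite{R}.
We were unable to build on either argument, for the following reasons (the
numbering of \cite{Ch} is that of the 2010 text).
\begin{itemize}
\item By \cite[Lemma 2.4]{Ch}, any resolution of the threefold $x_1x_2=t^2$ in
$(x_1,x_2,x_3,t)$-space on which $t=0$ has normal crossing support factors
through the blowup of the ideal $(x_1,t)$. This is false. The morphism
\[
\BC^2\times\BC^*\ni(u,v,w)\longmapsto (u^2w,\ v^2/w,\ u,\ uv)
\]
is birational onto the threefold, and it extends to such a resolution by the
theorems of Nagata and Hironaka. It pulls $(x_1,t)$ back to $u\cdot(u,v)$,
which is not invertible.
\item The proof of \cite[Proposition 4.1]{Ch} bounds the degree of a branched
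cover of a disk from below by the sum of the indices of its ramification
points. This holds when those points have a common image, but not in general.
The cover $w^2=s^2-t^2$ of the $s$-disk has degree $2$, while the sum is $4$
for small $t\ne0$.
\item The proof of \cite[Proposition 2.5]{K-K} ends by taking the preimage of a
curve that is smooth at a point $p$ and asserting that its image is singular at
$p$. That image is the original curve.
\end{itemize}
These remarks concern the arguments, not the truth of Statement \ref{full}.
Nothing from either paper is used below.

Our proof involves no degeneration. We resolve $\phi$ to a morphism $Y\to X$
and pass to a Galois closure $V$, which has $d$ maps $p_1,\dots,p_d$ to $Y$.
Let $D_{ij}$ be the divisor on which $p_i=p_j$. The Lefschetz coincidence
formula shows that $D_{ij}^2$ cannot be very negative. On the other hand,
$\phi$ is unramified wherever it is defined, so both $p_i$ and $p_j$ contract
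$D_{ij}$ in $X'$. By the Hodge index theorem, a branch curve of large
self-intersection then forces some $D_{ij}^2$ to be very negative.

Several ideas here have been used before. The set-up in \S\ref{resolution} is
that of \cite{D}. Proposition \ref{count} is a version, valid for arbitrary
base points, of Dedieu's bound $8(d-1)$ for the number of base points when none
is infinitely near. The use of the Hodge index theorem on a Galois closure is
familiar from Nori's work on Zariski's conjecture \cite{No}. Fixed point
formulas are the classical tool in the Galois case, that of symplectic
automorphisms \cite{Ni,M}. The two elementary facts on graphs in \S\ref{graph}
are well known \cite{H,EPPT}.

\medskip\noindent{\bf Conventions.}
The ground field is $\BC$, all surfaces are projective, and $\chi$ is the
topological Euler characteristic. The Hodge index theorem is used in this form:
on a smooth surface, the orthogonal complement in $H^{1,1}_\BR$ of a class of
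positive square is negative definite.

\section{Resolution of Indeterminacy and Galois Closure}

\subsection{Resolution of indeterminacy}\label{resolution}

Let $\phi:X'\dashrightarrow X$ be as in Theorem \ref{main} and let $A$ be very
ample on $X$. Blowing up the base points of $\phi^*|A|$ one at a time, we
obtain after $n$ steps a morphism $\varphi$:
\[
\xymatrix{
Y \ar[r]^\varphi\ar[d]_f & X\\
X'\ar@{-->}[ur]_\phi
}
\]
Let $\E_1,\dots,\E_n$ be the total transforms on $Y$ of the exceptional curves.
Then
\begin{equation}\label{canonical}
K_Y=\E_1+\dots+\E_n,\qquad K_Y^2=-n,\qquad \varphi^*A\cdot\E_k>0 .
\end{equation}
The support of the divisor $K_Y$ is the exceptional locus $\Exc(f)$, a disjoint
union of trees of smooth rational curves.

Since $h^0(K_Y)=1$, the pullback of a nonzero holomorphic $2$-form on $X$ has
divisor $K_Y$. Hence \emph{$\varphi$ is a local isomorphism outside $\Exc(f)$}.
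In particular, every curve contracted by $\varphi$ is contracted by $f$.

A component $E$ of $\Exc(f)$ that is not contracted by $\varphi$ will be called
a \emph{ramification curve}. Its coefficient in $K_Y$ is $\nu_E-1$, where
$\nu_E\ge2$ is the ramification index of $\varphi$ along $E$. By
\eqref{canonical}, each $\E_k$ contains a ramification curve. We have $n\ge1$,
since otherwise $\varphi$ would be a connected \'etale cover of degree $d\ge2$
of the simply connected surface $X$. So ramification curves exist.

\subsection{The number of blowups}

\begin{prop}\label{count}
With the sum taken over all ramification curves,
\[
n\le\sum_E(\nu_E-1)\le 24(d-1).
\]
\end{prop}

\begin{proof}
The first inequality holds because each $\E_k$ contains a ramification curve.
For the second, let $Y\xrightarrow{c}Z\to X$ be the Stein factorization of
$\varphi$ and let $\Sigma=c(\Exc(f))$. The map $c$ has connected fibers and
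contracts only curves in $\Exc(f)$, so $c^{-1}(\Sigma)=\Exc(f)$.

Let $T\subset\Sigma$ be Zariski closed. By the Leray spectral sequence,
$H^1(T)$ injects into $H^1(c^{-1}(T))$. The latter vanishes, because
$c^{-1}(T)$ is a disjoint union of points and trees of smooth rational curves.
Therefore
\begin{equation}\label{tree}
\chi(T)=b_0(T)+\#\{\text{irreducible curves in }T\}.
\end{equation}
Now $Z\setminus\Sigma$ is $X'$ with $b_0(\Sigma)$ points removed, so
\eqref{tree} gives $\chi(Z)\ge\chi(X')=24$.

The map $Z\to X$ is finite and flat of degree $d$, since $Z$ is a normal
surface and $X$ is smooth. Let $\delta(z)$ be the length at $z$ of the fiber
through $z$. The sets $Z_k=\{\delta\ge k\}$ are Zariski closed, because
$\delta(z)$ is the fiber dimension at $z$ of the coherent sheaf of relative
principal parts of order $d$. The values of $\delta$ on each fiber add up to
$d$. Stratifying $X$ so that every $Z_k$ is a covering over every stratum, we
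get
\[
\sum_{k\ge1}\chi(Z_k)=d\,\chi(X)=24d.
\]
Here $Z_1=Z$. For $k\ge2$, the set $Z_k$ lies in $\Sigma$ and contains $c(E)$
whenever $\nu_E\ge k$. So \eqref{tree} yields $24d\ge 24+\sum_E(\nu_E-1)$.
\end{proof}

\subsection{The Galois closure}

Let $G$ be the Galois group of a Galois closure of $\BC(Y)/\BC(X)$. Normalize
$X$ in this field and take the minimal resolution $V$. Then $G$ acts on $V$,
and we have a $G$-invariant morphism $h:V\to X$ of degree $|G|$. The $d$
embeddings of $\BC(Y)$ in $\BC(V)$ over $\BC(X)$ give distinct rational maps
$p_1,\dots,p_d$ from $V$ to $Y$. They have degree $|G|/d$, they satisfy
$\varphi\circ p_i=h$, and $G$ permutes them transitively.

After blowing up finitely many $G$-orbits of points, we may assume that
\begin{itemize}
\item every $p_i$ is a morphism;
\item for $i\ne j$, the scheme $D_{ij}=(p_i,p_j)^{-1}(\Delta)$ is an effective
Cartier divisor, possibly zero, where $\Delta\subset Y\times Y$ is the
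diagonal.
\end{itemize}
We rescale the intersection form of $V$ by setting
$\ip{\alpha}{\beta}=\alpha\cdot\beta/|G|$. Then
\begin{equation}\label{scale}
\ip{h^*\alpha}{h^*\beta}=\alpha\cdot\beta
\qquad\text{and}\qquad
\ip{p_i^*\alpha}{p_i^*\beta}=\frac{\alpha\cdot\beta}{d}.
\end{equation}
Fix an ample real class $A'$ on $X'$ and put $H_i=p_i^*f^*A'$. These classes
are nef and have positive square. The group $G$ permutes the $H_i$ and the
$D_{ij}$ as it permutes the indices.

\begin{lem}\label{orth}
Let $\Gamma\subset V$ be an irreducible curve that is contracted by $h$ or lies
in $D_{ij}$ for some $j\ne i$. Then $H_i\cdot\Gamma=0$.
\end{lem}

\begin{proof}
We show that $f\circ p_i$ contracts $\Gamma$. If $h$ contracts $\Gamma$, then
$p_i(\Gamma)$ is a point or a curve contracted by $\varphi$, hence by $f$.

Suppose that $\Gamma\subset D_{ij}$ and that $p_i(v)\notin\Exc(f)$ for some
$v\in\Gamma$. Then $\varphi$ is injective near $p_i(v)=p_j(v)$. As
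$\varphi\circ p_i=\varphi\circ p_j$, the maps $p_i$ and $p_j$ agree near $v$
and hence everywhere, which is absurd. So $p_i(\Gamma)\subset\Exc(f)$.
\end{proof}

\section{The Pullback of the Diagonal}

\begin{prop}\label{diagonal}
For all $i\ne j$ we have $-\ip{D_{ij}}{D_{ij}}<64$.
\end{prop}

\begin{proof}
Write $D=D_{ij}$. We compute the normalized coincidence number
\[
\Lambda=\frac{1}{|G|}\deg\,(p_i,p_j)^*[\Delta]
\]
in two ways.

The pullback of the class of a smooth subvariety with normal bundle $N$ is the
part of expected dimension of $c(N)\cap s$, where $s$ is the Segre class of the
inverse image scheme \cite[Proposition 6.1(a)]{F}. Here $N=T_Y$ and $s=D-D^2$.
So
\begin{equation}\label{excess}
\Lambda=-\ip{p_i^*K_Y}{D}-\ip{D}{D}.
\end{equation}

Next, $Y$ has no odd cohomology. For an orthogonal basis $\{\gamma\}$ of
$H^2(Y,\BR)$, the K\"unneth decomposition of $[\Delta]$ therefore gives
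\[
\Lambda=\frac2d+\sum_\gamma\frac{\ip{p_i^*\gamma}{p_j^*\gamma}}{\gamma^2}.
\]
Choose $22$ of the basis vectors in $\varphi^*H^2(X,\BR)$ and the other $n$ in
its orthogonal complement. For a vector of the first kind,
$p_i^*\gamma=p_j^*\gamma$, and its term equals $1/d$ by \eqref{scale}. A vector
of the second kind is orthogonal to $\varphi^*H^{2,0}(X)=H^{2,0}(Y)$, so it has
type $(1,1)$. It is also orthogonal to $\varphi^*A$. Thus $p_i^*\gamma$ and
$p_j^*\gamma$ lie in the negative definite space
$(h^*A)^\perp\subset H^{1,1}_\BR(V)$, and the term is at most $1/d$ by the
Cauchy--Schwarz inequality. With Proposition \ref{count}, this gives
\begin{equation}\label{lefschetz}
\Lambda\le\frac{24+n}{d}\le24 .
\end{equation}

Finally, $p_i^*K_Y$ lies in the negative definite space $H_i^\perp$, and so
does $D$ by Lemma \ref{orth}. Put $t=\sqrt{-\ip{D}{D}}$. Since
$-\ip{p_i^*K_Y}{p_i^*K_Y}=n/d\le24$, formulas \eqref{excess} and
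\eqref{lefschetz} and the Cauchy--Schwarz inequality give
\[
t^2\le 24+\sqrt{24}\,t .
\]
Hence $t\le\sqrt{24}\,(1+\sqrt5)/2<8$.
\end{proof}

\section{The Branch Curves}

\subsection{Reduction to primitive maps}\label{reduction}

Call $\phi$ \emph{primitive} if no field lies strictly between $\BC(X)$ and
$\BC(X')$. Equivalently, $G$ preserves no nontrivial partition of
$\{1,\dots,d\}$.

A smooth model $S$ of any intermediate field is dominated by $X'$ and dominates
$X$. So $q(S)=0$ and all plurigenera of $S$ equal $1$. By the Enriques
classification, $S$ is birational to a $K3$ surface. Hence $\phi$ is a
composition of primitive maps of degree at least two between $K3$ surfaces.
Theorem \ref{main} follows by applying the next proposition to the last of
these maps, whose target is $X$ and whose degree is at most $d$.

\begin{prop}\label{primitive}
Let $\phi$ be primitive of degree $d\ge2$, let $E$ be a ramification curve, and
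let $B=\varphi(E)$. Then $B^2<(96/\pi)^2d^4<934\,d^4$.
\end{prop}

We prove this in the next two subsections. We may assume that $B^2>0$. Let
\[
H=\frac1d(H_1+\dots+H_d).
\]
This class is nef and $G$-invariant, and has positive square. Rescale $A'$ so
that $\ip{H}{H}=1$. By the Hodge index theorem and \eqref{scale},
\begin{equation}\label{hodge}
\ip{h^*B}{H}\ge\sqrt{B^2}.
\end{equation}

\subsection{The graph of a branch curve}\label{graph}

Choose an irreducible curve $\Gamma\subset V$ with $p_1(\Gamma)=E$, and write
$\nu=\nu_E$. Near a general point of $\Gamma$ and its images, there are
analytic coordinates in which $\Gamma=\{w=0\}$ and
\[
p_1(s,w)=(s,w^m),\qquad \varphi(s,z)=(s,z^\nu)
\]
for some $m\ge1$. As the cover is Galois, some $\tau\in G$ acts near this point
by $(s,w)\mapsto(s,\zeta w)$, with $\zeta$ a primitive $m\nu$-th root of unity.
The maps $p_1\circ\tau^k$ depend only on $k$ modulo $\nu$, and they are $\nu$
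distinct members of $\{p_1,\dots,p_d\}$. Renumber so that
\[
p_{k+1}(s,w)=p_1\circ\tau^k(s,w)=(s,\zeta^{km}w^m)\qquad(0\le k<\nu).
\]
Then $\Gamma$ has multiplicity $m$ in $D_{ij}$ for $1\le i<j\le\nu$.

Let $\G$ be the graph on $\{1,\dots,d\}$ whose edges are the $G$-translates of
$\{1,2\}$. It is regular of some valency $r\ge1$ and has $dr/2$ edges. Its
connected components form a $G$-invariant partition, so it is connected. Along
a shortest path with $\ell$ edges, the closed neighborhoods of every third
vertex are disjoint. Thus $(\lfloor\ell/3\rfloor+1)(r+1)\le d$, and
\begin{equation}\label{diameter}
\operatorname{diam}\G<\frac{3d}{r}.
\end{equation}

Let $\D$ be the sum of the $D_{ij}$ over the edges of $\G$. The translates of
$\{1,2\}$ by powers of $\tau$ give at least $\nu/2$ edges inside
$\{1,\dots,\nu\}$. Hence $\Gamma$ has multiplicity at least $m\nu/2$ in $\D$,
while its multiplicity in $h^*B$ is $m\nu$. Both divisors are $G$-invariant,
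and $G$ acts transitively on the curves that dominate $B$. So $2\D-h^*B$ is
effective up to curves contracted by $h$. The nef class $H$ has degree zero on
those curves by Lemma \ref{orth}. Since $\ip{D_{ij}}{H}$ is the same for all
edges, \eqref{hodge} gives
\begin{equation}\label{lower}
dr\,\ip{D_{12}}{H}=2\ip{\D}{H}\ge\ip{h^*B}{H}\ge\sqrt{B^2}.
\end{equation}

\subsection{Proof of Proposition \ref{primitive}}

Give $H^\perp\subset H^{1,1}_\BR(V)$ the Euclidean inner product
$(\alpha,\beta)=-\ip{\alpha}{\beta}$. By symmetry $\ip{H_i}{H}=1$ for all $i$,
so we can write
\[
H_i=H+u_i,\qquad D_{12}=xH+v,\qquad\text{with } u_i,v\in H^\perp .
\]
Here $x=\ip{D_{12}}{H}$ is positive by \eqref{lower}. The $u_i$ add up to zero.
They have a common length, which is less than $1$ because $\ip{H_i}{H_i}>0$.
By Lemma \ref{orth}, $D_{12}$ is orthogonal to $H_1$ and $H_2$. This means
\[
x=(v,u_1)=(v,u_2).
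\]
In particular the $u_i$ are nonzero. Let $\theta\in[0,\pi]$ be the angle
between $u_1$ and $u_2$. Then
\[
x=\Big(v,\frac{u_1+u_2}{2}\Big)\le|v|\cos\frac\theta2 ,
\]
so $\theta<\pi$, and Proposition \ref{diagonal} gives
\[
64>|v|^2-x^2\ge x^2\tan^2\frac\theta2\ge\frac{x^2\theta^2}{4}.
\]
That is,
\begin{equation}\label{upper}
x\,\theta<16 .
\end{equation}

Since $\sum u_i=0$, some $u_j$ makes an obtuse angle with $u_1$. Join $1$ to
$j$ by a shortest path in $\G$. By $G$-invariance, the vectors at the two ends
of each edge make the angle $\theta$. The triangle inequality for angles and
\eqref{diameter} give $\pi/2<3d\theta/r$, that is, $\theta>\pi r/(6d)$.
Combining this with \eqref{lower} and \eqref{upper}, we obtain
\[
\sqrt{B^2}\le dr\,x<\frac{16\,dr}{\theta}<\frac{96}{\pi}\,d^2 .
\]
This proves Proposition \ref{primitive}, and with it Theorem \ref{main}. \qed

\subsection{The case of Picard rank one}

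\begin{proof}[Proof of Corollary \ref{rankone}]
The class of the curve $B$ in Theorem \ref{main} is a positive multiple of $L$.
So $2g-2\le B^2<934\,d^4$, which gives $g\le467\,d^4$.

To bound $l$, factor $\phi$ into primitive maps as in \S\ref{reduction}. A
dominant rational map of surfaces induces an injection of transcendental
lattices, so all the intermediate $K3$ surfaces have Picard rank one. Let
$\psi$ be one of the factors, of degree $e\ge2$, and let $M$ be an ample class
on its target. We use the notation of \S\ref{resolution} for $\psi$ and put
$m_k=\varphi^*M\cdot\E_k\ge0$.

Every ramification curve $E$ has degree at most $e$ over its image $B$. By
Proposition \ref{primitive}, $B\cdot M=\sqrt{B^2M^2}<31e^2\sqrt{M^2}$. So
Proposition \ref{count} gives
\[
\sum_k m_k=K_Y\cdot\varphi^*M=\sum_E(\nu_E-1)\,E\cdot\varphi^*M
\le 744\,e^4\sqrt{M^2}.
\]
From $\varphi^*M=f^*\psi^*M-\sum m_k\E_k$ we then get
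\[
(\psi^*M)^2=eM^2+\sum_k m_k^2\le(e+744^2e^8)\,M^2\le e^{28}M^2 .
\]
No factor contracts a curve, so pullback of divisors is compatible with their
composition. Multiplying the inequalities for all the factors gives
$l^2\le d^{28}$.
\end{proof}

\end{document}
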